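\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}

\begin{document}

\title{Consistent Equations in Bidifferential Calculus\\ and the Binary Darboux Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
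\maketitle

\begin{abstract}
After recalling the binary Darboux transformation in bidifferential calculus, we show that the infinite system of Dimakis and M\"uller-Hoissen implies every universal identity among its variables. We then classify all consistent systems $\dd\bd f=F(f,\dd f,\bd f)$, with any number of unknowns. Up to formal point transformations, they correspond bijectively to the isomorphism classes of associative products that depend quadratically on a parameter. Each of them has a Lax pair and a binary Darboux transformation, and the resulting solutions obey no further universal equation. Every compact Riemann surface gives rise to such a system. Finally, we prove that, up to point transformations, exactly three functions of the variables of the infinite system satisfy an equation of their own.
\end{abstract}

\section{Introduction}
Many properties of an integrable equation depend only on a few rules of calculation. Bidifferential calculus \cite{DMH09,DMH18} isolates these rules. It requires a graded associative algebra with two anticommuting differentials $\dd$ and $\bd$. Its basic equations,
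\begin{align}
 & \dd\bd\phi+\dd\phi\,\dd\phi=0\,, \label{phi}\\
 & \dd\,[(\bd g)\,g^{-1}]=0\,, \label{g}
\end{align}
specialize to the potential forms of the self-dual Yang-Mills equation and to many other soliton equations. Both are solved by a matrix binary Darboux transformation \cite{DMH09,DMH13}, built from matrices $\theta,\eta,\Delta,\Gamma,\Omega$.

Dimakis and M\"uller-Hoissen asked in \cite[Section 5]{DMH18} which other equations this transformation solves. For vanishing seed, they found an infinite system for
\begin{equation}
 \Phi_{i,j}=\theta\,\Delta^i\,\Omega^{-1}\,\Gamma^j\,\eta\,,\qquad i,j\in\mathbb{Z}\,, \label{Phi}
\end{equation}
and extracted closed equations for the four variables with $i,j\in\{0,-1\}$. In the Yang-Mills case, the part $i,j\geq0$ of the system goes back to Takasaki \cite{Tak84}. Recently, Li and Zhang \cite{LZ} obtained the whole array from a Riemann-Hilbert problem, with the same four distinguished variables, and Takasaki \cite{Tak26} related it to direct linearization and the Sato Grassmannian. These works derive equations. Here we decide whether their list is complete, and we find the equations that lie outside it.

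Our central result concerns systems
\begin{equation}
 \dd\bd f=F(f,\dd f,\bd f) \label{sys}
\end{equation}
for an unknown $f$ with noncommuting components, where $F$ is a formal power series. We call (\ref{sys}) consistent if acting on it with $\dd$ or $\bd$ produces no new equation. We show that this condition alone implies the existence of a Lax pair and of a binary Darboux transformation. Up to point transformations, the consistent systems are
\begin{equation}
 \dd\bd f+\mu_0(\dd f,\dd f)+\mu_1(\dd f,\bd f)+\mu_2(\bd f,\bd f)+\cdots=0\,, \label{lead}
\end{equation}
where $\mu(z)=\mu_0+z\mu_1+z^2\mu_2$ is any product that is associative for all $z$, and the higher terms are determined by $\mu$. Equations (\ref{phi}) and (\ref{g}) are the one-dimensional cases $\mu=1$ and $\mu=z$.

Section~\ref{sec:bidiff} collects definitions and a lemma on free algebras. In Section~\ref{sec:inf} we show that the infinite system is complete (Theorem~\ref{thm:complete}).

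Section~\ref{sec:cons} contains the classification of consistent systems (Theorem~\ref{thm:class}). The systems (\ref{lead}) and their Lax pairs are constructed in Section~\ref{sec:lax}. They include examples attached to curves of any genus.

In Section~\ref{sec:bdt} we extend the binary Darboux transformation, with arbitrary seed, to all these systems (Theorem~\ref{thm:bdt}). We also show that consistency characterizes the systems that it solves generically (Corollary~\ref{cor:iff}).

Section~\ref{sec:closed} determines all functions of the $\Phi_{i,j}$ that satisfy an equation of their own, of whatever form (Theorem~\ref{thm:closed}). Section~\ref{sec:concl} comments on the scope of the results.

\section{Bidifferential calculus}
\label{sec:bidiff}
Throughout, $\K$ is a field of characteristic zero.

\begin{definition}
A \emph{bidifferential calculus} is a unital graded $\K$-algebra $\bO=\bigoplus_{k\geq0}\bO^k$ with graded derivations $\dd,\bd$ of degree one such that $\dd^2=\bd^2=\dd\bd+\bd\dd=0$. It is \emph{complete} if it is, in each degree, complete and separated with respect to a filtration $\bO=I_0\supset I_1\supset\cdots$ by graded ideals that are stable under $\dd,\bd$ and satisfy $I_kI_l\subset I_{k+l}$.
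\end{definition}

For any calculus $\bO$, the calculus $\bO[[\epsilon]]$ is complete. Noncommutative power series can be evaluated on elements of $I_1$. In all power series below, each homogeneous component is a finite sum of words. Square matrices over a calculus again form a calculus. With a central parameter $z$ we write
\[
 D=\bd-z\,\dd\,,
\]
so that the three conditions on $\dd,\bd$ amount to $D^2=0$.

\subsection{Darboux data}
Let $\phi_0$ be an $m\times m$ solution of (\ref{phi}), and $A=\dd\phi_0$. \emph{Darboux data} consist of matrices of 0-forms $\theta$ ($m\times n$), $\eta$ ($n\times m$), $\Delta,\Gamma,\Omega$ ($n\times n$), and $n\times n$ matrices of 1-forms $\lambda,\kappa$. The matrix $\Omega$ is invertible, and
\begin{equation}
\begin{aligned}
 &\bd\Delta+[\lambda,\Delta]=(\dd\Delta)\Delta\,, &&\bd\lambda+\lambda^2=(\dd\lambda)\Delta\,,\\
 &\bd\Gamma-[\kappa,\Gamma]=\Gamma\,\dd\Gamma\,, &&\bd\kappa-\kappa^2=\Gamma\,\dd\kappa\,,\\
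 &\bd\theta=A\theta+(\dd\theta)\Delta+\theta\lambda\,, &&\bd\eta=-\eta A+\Gamma\,\dd\eta+\kappa\eta\,,\\
 &\Gamma\Omega-\Omega\Delta=\eta\theta\,, &&\bd\Omega=(\dd\Omega)\Delta-(\dd\Gamma)\Omega+\kappa\Omega+\Omega\lambda+(\dd\eta)\theta\,.
\end{aligned}\label{data}
\end{equation}
Then $\phi_0-\theta\Omega^{-1}\eta$ also solves (\ref{phi}) \cite[Section 4]{DMH18}. If $A=0$ and $\Delta,\Gamma$ are invertible, it is shown in \cite[Section 5]{DMH18} that (\ref{Phi}) satisfies
\begin{align}
 &\bd\Phi_{i,j}=\dd\Phi_{i,j+1}-(\dd\Phi_{i,0})\,\Phi_{0,j}\,, \label{R1}\\
 &\Phi_{i+1,j}-\Phi_{i,j+1}+\Phi_{i,0}\,\Phi_{0,j}=0\,, \label{R2}\\
 &\Phi_{-1,0}\,\Phi_{0,-1}=\Phi_{0,-1}\,\Phi_{-1,0}\,. \label{R3}
\end{align}
We refer to (\ref{R1})--(\ref{R3}) as \emph{the infinite system}.

\subsection{Free elements}
A finite family of elements of $I_1$ is called \emph{free} if no nonzero noncommutative power series vanishes on it.

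\begin{lemma}\label{lem:free}
Consider an algebra of noncommutative power series whose letters have positive integer weights.
\begin{enumerate}
\item[(a)] A finite family is free if the lowest components of its members have the same positive weight and are linearly independent.
\item[(b)] Let all weights be $1$. Let $X$ be a finite set of letters, and let $R\neq0$ be a series all of whose words contain a letter outside $X$. Then $X\cup\{R\}$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A word has at most one factorization into words of a given weight. So the products of $k$ of the lowest components are linearly independent, for each $k$. Hence the lowest degree part of a nonzero series gives a contribution that nothing can cancel.

(b) Order the letters totally. Let $w$ be the lexicographically largest word in the lowest component of $R$, and give the variable $R$ the length of $w$ as its weight. The largest word of minimal length in a monomial in $X$ and $R$ is obtained by replacing $R$ with $w$. This word determines the monomial, since its first letter outside $X$ locates the first copy of $w$, and so on. Thus the monomials of lowest weight in a nonzero series cannot cancel.
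\end{proof}

\section{Completeness of the infinite system}
\label{sec:inf}
A \emph{universal identity} is a noncommutative polynomial in the $\Phi_{i,j}$, $\dd\Phi_{i,j}$, $\bd\Phi_{i,j}$ and $\dd\bd\Phi_{i,j}$ that vanishes in every calculus, for all Darboux data with $A=0$ and invertible $\Delta,\Gamma$. Let $\fU$ be the bidifferential calculus generated by symbols $\Phi_{i,j}$, subject to the infinite system. We set $y_j=\Phi_{0,j}$ and $g=1-y_{-1}$.

\begin{theorem}\label{thm:complete}
The algebra $\fU$ is the free algebra on $y_j,\dd y_j$, $j\in\mathbb{Z}$, with $g$ inverted. Every universal identity vanishes in $\fU$, and is thus a consequence of the infinite system.
\end{theorem}
\begin{proof}
By (\ref{R2}) with $i=j=-1$, and (\ref{R3}), $1+\Phi_{-1,0}$ is a two-sided inverse of $g$. So the localized free algebra $\fU'$ in the statement maps to $\fU$.

The image contains every $\Phi_{i,j}$. For $i\geq0$ this follows inductively from (\ref{R2}). For $i<0$ we use downward induction and the following forms of (\ref{R2}),
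\[
 \Phi_{i,0}=\Phi_{i+1,-1}\,g^{-1}\,,\qquad \Phi_{i,j+1}=\Phi_{i+1,j}+\Phi_{i,0}\,y_j\,.
\]
The image is stable under $\dd$. It is also stable under $\bd$, since (\ref{R1}) gives
\begin{equation}
 \bd y_j=\dd y_{j+1}-(\dd y_0)\,y_j\,,\qquad \dd\bd y_j=\dd y_0\,\dd y_j\,. \label{y}
\end{equation}
Hence $\fU'\to\fU$ is onto. Both assertions follow if each nonzero $S\in\fU'$ is nonzero on some Darboux data.

Let $S$ involve only indices $|j|\leq N$, where $N\geq1$. Put $m=1$ and $n=2N+1$, and choose distinct nonzero $p_1,\ldots,p_n\in\K$. On the algebra of power series in letters $\theta_i,\dd\theta_i$, with the evident $\dd$, set
\begin{equation}
\begin{aligned}
 &\theta=(\theta_1,\ldots,\theta_n)\,,\quad \eta=(1,\ldots,1)^\top,\quad \Gamma=\mathrm{diag}(p_1,\ldots,p_n)\,,\\
 &\Delta=\Gamma-\eta\theta\,,\qquad \bd\theta=(\dd\theta)\Delta\,,\qquad \bd\dd\theta=\dd\theta\,\dd\Delta\,.
\end{aligned}\label{test}
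\end{equation}
The derivation $\bd$ so defined anticommutes with $\dd$ on the letters, hence everywhere. Moreover $\bd\Delta=(\dd\Delta)\Delta$, so that
\[
 \bd^2\theta=\dd\theta\,(\dd\Delta)\Delta-\dd\theta\,\bd\Delta=0\,,\qquad \bd^2\dd\theta=\dd\bd^2\theta=0\,.
\]
Thus we have a bidifferential calculus. The matrix $\Delta$ is invertible, and (\ref{data}) holds with $\Omega=1$ and $A=\lambda=\kappa=0$.

For these data, $y_j=\sum_ip_i^j\,\theta_i$. By the Vandermonde determinant, the $y_j,\dd y_j$ with $|j|\leq N$ are a basis of the span of the letters. So the value of $S$ is its power series expansion in $y_j,\dd y_j$. This is nonzero by the theorem of Magnus and Fox \cite{Fox}, according to which the group algebra of a free group embeds into the power series algebra when the generators are sent to $1-x_k$, with distinct letters $x_k$.
\end{proof}

Let $\hat\fU$ be the algebra of power series in $y_j,\dd y_j$. By (\ref{y}) it is a complete calculus, filtered by word length, and it contains $\fU$. Applying the last proof to lowest components, we see that a nonzero element of $\hat\fU$ is nonzero on some data (\ref{test}). So computations in $\hat\fU$ also decide all identities that involve power series in the $\Phi_{i,j}$.

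\section{Consistent systems and quadratic pencils}
\label{sec:cons}
Let $V$ be a vector space with basis $e_1,\ldots,e_r$, and $f=\sum_ae_a\otimes f^a$. A bilinear map $\beta:V\times V\to V$ acts on $V$-valued forms by $\beta(e_a\otimes x,e_b\otimes y)=\beta(e_a,e_b)\otimes xy$.

Let $\fF$ be the algebra of power series in letters $f^a,u^a,v^a$ of form degrees $0,1,1$. A \emph{system} (\ref{sys}) is given by an element $F(f,u,v)\in V\otimes\fF^2$. Its solutions are sought in $V\otimes I_1^0$, in complete calculi. It defines derivations of $\fF$ by
\begin{equation}
 \dd f=u\,,\quad \dd u=0\,,\quad \dd v=F\,,\qquad \bd f=v\,,\quad \bd u=-F\,,\quad \bd v=0\,. \label{dF}
\end{equation}

\begin{definition}
The system is \emph{consistent} if $\dd F=\bd F=0$ in $V\otimes\fF$. Equivalently, (\ref{dF}) makes $\fF$ a bidifferential calculus.
\end{definition}

Suppose a system has a solution for which the components of $f,\dd f,\bd f$ are free. We call such a solution \emph{generic}. Since $\dd F$ and $\bd F$ vanish on it, the system is consistent. Moreover, any equation satisfied by a generic solution becomes trivial when $\dd\bd f$ is replaced by $F$.

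A \emph{point transformation} is a substitution $f'=h(f)$, where $h$ is a power series with $h(0)=0$ and invertible linear part. For a consistent system, the components of $f',\dd f',\bd f'$ are new free generators of $\fF$. So $f'$ again satisfies a consistent system, which we call \emph{equivalent} to the first.

\begin{definition}
A \emph{quadratic pencil} on $V$ is a bilinear product $\mu(z)=\mu_0+z\mu_1+z^2\mu_2$ that is associative for all $z$. A unit is not required. Isomorphisms of pencils are linear maps independent of $z$. The \emph{symbol} of a system is the product $\mu(z)$ defined by
\[
 F(0,u,zu)=-\mu(z)(u,u)\,.
\]
\end{definition}

\begin{theorem}\label{thm:class}
The symbol gives a bijection between the equivalence classes of consistent systems and the isomorphism classes of quadratic pencils. Two consistent systems with the same symbol are related by a point transformation whose linear part is the identity.
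\end{theorem}

The proof rests on a lemma of $\partial\bar\partial$ type. Let $\dd_0,\bd_0$ be given by (\ref{dF}) with $F=0$, and let $\fF_n$ be the span of the words of length $n$.

\begin{lemma}\label{lem:dd}
Let $n\geq3$ and $E\in\fF_n^2$ with $\dd_0E=\bd_0E=0$. Then $E=\dd_0\bd_0G$ for some $G\in\fF^0_n$.
\end{lemma}
\begin{proof}
For either differential, $\fF_n$ is the $n$-th tensor power of a complex whose cohomology lies in degree one. So it is exact in degrees less than $n$.

Let $(k,l)$ be the bidegree counting the letters $u$ and $v$. The components of $E$ are separately annihilated by $\dd_0$ and $\bd_0$. The $(2,0)$ component is $\bd_0$-exact, hence zero, and the $(0,2)$ component is $\dd_0$-exact, hence zero. Thus $E=\dd_0\alpha$ with $\alpha$ of bidegree $(0,1)$. Now $\bd_0\alpha$ is $\dd_0$-closed and of bidegree $(0,2)$, so it vanishes. Hence $\alpha=\bd_0G$.
\end{proof}

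\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textbf{1.} Let $\sigma$ be the substitution $f\mapsto0$, $u\mapsto u$, $v\mapsto zu$. Let $\delta$ be the graded derivation with $\delta u=\mu(z)(u,u)$, where $\mu$ is the symbol. On the letters one checks that $\sigma D=\delta\sigma$. For a consistent system it follows that
\[
 0=\delta^2u=\mu(\mu(u,u),u)-\mu(u,\mu(u,u))\,,
\]
so $\mu$ is a quadratic pencil.

If $f'=h(f)$ has linear part $L$, then $\sigma$ maps $f',\dd f',\bd f'$ to $0,Lu,zLu$. Applying $\sigma$ to $D\dd f'=-F'$ gives $L\mu(u,u)=\mu'(Lu,Lu)$. So equivalent systems have isomorphic symbols, and every isomorphism of symbols is realized by a linear transformation.

\textbf{2.} Let $F,F'$ be consistent and have the same symbol. Let $E$ be the lowest component of $F-F'$, of length $n\geq2$. We claim that $E=\dd_0\bd_0G$ with $G\in V\otimes\fF_n^0$.

If $n=2$, the vanishing of the symbol of $E$ means that $E=\beta(u,v)-\beta(v,u)$ for a bilinear $\beta$. Then $G=\beta(f,f)$ will do. If $n\geq3$, write $\dd'$ for the derivation belonging to $F'$. In
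\[
 0=\dd F-\dd'F'=\dd(F-F')+(\dd-\dd')F'
\]
the last term has length at least $n+1$. Hence $\dd_0E=0$, and likewise $\bd_0E=0$. Lemma~\ref{lem:dd} proves the claim.

The transformation $f\mapsto f-G(f)$ replaces $F$ by $F-E$, modulo words of length greater than $n$. We repeat this step for increasing $n$. The composition converges to a point transformation that carries $F$ to $F'$.

\textbf{3.} Every pencil is the symbol of a consistent system. This is proved, independently of steps 1 and 2, in Proposition~\ref{prop:lax} below.
\end{proof}

\section{A Lax pair for every quadratic pencil}
\label{sec:lax}
Fix a pencil $\mu$ and a complete calculus. Let $\cL$ be the space of series $\sum_{k\in\mathbb{Z}}x_kz^k$ with $x_k\in V\otimes I_1$ and $x_k\to0$ as $k\to+\infty$. It is an associative algebra under $\mu(z)$, which we now write as juxtaposition, and $D$ is a derivation of it. Subscripts will restrict the powers of $z$. The space $\cL_{\geq0}$ is a subalgebra, stable under $D$, and
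\begin{equation}
 \cL_{\leq k}\,\cL_{\leq l}\subset\cL_{\leq k+l+2}\,,\qquad D\cL_{\leq k}\subset\cL_{\leq k+1}\,. \label{deg}
\end{equation}
After adjoining a unit, $1+\cL^0$ is a group, with subgroups $1+\cL^0_{\geq0}$ and $1+\cL^0_{\leq-2}$. Exactly one power of $z$ is missing from these two subgroups, and its coefficient will be the unknown.

\begin{lemma}\label{lem:split}
Let $T\in1+\cL^0$.
\begin{enumerate}
\item[(a)] For each $k$, the map $(X,Y)\mapsto XT-TY$ is a bijection $\cL_{\geq k}\oplus\cL_{<k}\to\cL$.
\item[(b)] There are unique $h_+\in1+\cL^0_{\geq0}$, $h_-\in1+\cL^0_{\leq-2}$ and $f\in V\otimes I_1^0$ such that $T=h_+\,(1-f/z)\,h_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear maps $(X,Y)\mapsto X-Y$ and $(h_+-1,f,h_--1)\mapsto(h_+-1)-f/z+(h_--1)$ are bijective, and they and their inverses preserve the filtration. If two arguments agree modulo $I_n$, the remaining terms agree modulo $I_{n+1}$. So both equations are solved uniquely by successive approximation.
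\end{proof}

We write $f=\pi(T)$ in (b). By (a), there are unique 1-forms $A_+\in\cL_{\geq0}$ and $A_-\in\cL_{\leq-1}$ with
\begin{equation}
 DT=A_+T-TA_-\,. \label{A}
\end{equation}
Let $C_\pm=DA_\pm-A_\pm^2$. Acting with $D$ on (\ref{A}) and using $D^2T=0$, we obtain
\begin{equation}
 C_+T=TC_-\,. \label{C}
\end{equation}
We call $T$ \emph{flat} if $C_+=0$ or, equivalently, $C_-=0$. Flatness is the integrability condition of the linear system $D\psi=A_+\psi$.

\begin{proposition}\label{prop:lax}
There is a consistent system $(S_\mu)$ with symbol $\mu$ such that, in every complete calculus, $T$ is flat if and only if $\pi(T)$ solves $(S_\mu)$.
\end{proposition}
\begin{proof}
\textbf{1.} If $T$ is replaced by $h_+Th_-$, with $h_\pm$ in the two subgroups, then (\ref{A}) holds with
\[
 (Dh_++h_+A_+)\,h_+^{-1}\in\cL_{\geq0}\,,\qquad h_-^{-1}(A_-h_--Dh_-)\in\cL_{\leq-1}
\]
in place of $A_\pm$. The second inclusion follows from (\ref{deg}). This gauge transformation conjugates $C_\pm$. So we may assume $T=1-f/z$.

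\textbf{2.} By (\ref{deg}), $C_-\in\cL_{\leq0}$. If the coefficient of $z^0$ in $C_+$ vanishes, then (\ref{C}) and Lemma~\ref{lem:split}(a), with $k=1$, give $C_\pm=0$. Flatness is therefore equivalent to the single equation
\begin{equation}
 \bd A_0=\mu_0(A_0,A_0)\,,\qquad A_0=A_+|_{z=0}\,. \label{A0}
\end{equation}
Equation (\ref{A}) now reads $A_+-A_-=\dd f-\bd f/z+(A_+f-fA_-)/z$. Iteration expresses $A_+$ as a universal series,
\begin{equation}
 A_+=\dd f+\mu_1(\dd f,f)+\mu_2(z\,\dd f,f)-\mu_2(f,\bd f)+\cdots, \label{Aexp}
\end{equation}
in which every word after the first term contains one 1-form and at least one factor $f^a$. Thus (\ref{A0}) has the form
\[
 (1-K_f)(\dd\bd f)=H(f,\dd f,\bd f)\,,
\]
where the linear operator $K_f$ multiplies, from the left and the right, by words in $f$ of positive total length. Inverting $1-K_f$, we obtain a system $\dd\bd f=F_\mu$. This is $(S_\mu)$. By (\ref{Aexp}) it begins as in (\ref{lead}), so its symbol is $\mu$.

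\textbf{3.} Equip $\fF$ with the derivations (\ref{dF}) for $F=F_\mu$. We do not yet know that $D^2=0$, but $D^2f=0$ holds. Hence (\ref{C}) holds, and so does (\ref{A0}), by the definition of $F_\mu$. As in step 2, it follows that $DA_+=A_+^2$. By associativity, $D^2A_+=0$.

The derivation $D^2$ thus annihilates the components of $f$, $Df$ and $A_+$. Their linear parts are $f$, $v-zu$ and $u$, so they generate all power series with coefficients in $\K[z]$. Hence $D^2=0$, which is consistency.
\end{proof}

\begin{example}[Linear pencils]\label{ex:lin}
Let $\mu_2=0$, and write $\circ$ for $\mu_0$ and a dot for $\mu_1$. Put $A=\dd f\cdot(1-f)^{-1}$, with the inverse taken for $\mu_1$. For $T=1-f/z$ we find $AT-DT=(\bd f-A\circ f)/z$. Since $\cL_{\leq-1}$ is now a subalgebra, $A_+=A$. So $(S_\mu)$ is
\[
 \bd A=A\circ A\,,\qquad A=\dd f\cdot(1-f)^{-1}\,.
\]
For $V=\K$ and $\mu=1$ this is (\ref{phi}). For $\mu=z$ it is equivalent to (\ref{g}) with $g=(1-f)^{-1}$. Integrable systems built from two compatible products were introduced by Golubchik and Sokolov \cite{GS} for Lie brackets, and studied by Odesskii and Sokolov \cite{OS} for associative products.
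\end{example}

\begin{corollary}
Let $\K$ be algebraically closed. Up to a point transformation and an invertible linear change of $(\dd,\bd)$, the only consistent equations for one unknown are $\dd\bd f=0$, (\ref{phi}) and (\ref{g}).
\end{corollary}
\begin{proof}
The symbol is a binary quadratic form. A change of $(\dd,\bd)$ acts on it by linear substitution, up to a factor, and rescaling $f$ rescales it. It is either zero, or has a double root, or has two distinct roots. Now apply Theorem~\ref{thm:class} and Example~\ref{ex:lin}.
\end{proof}

\begin{example}[Curves of any genus]
Let $\Sigma$ be a compact Riemann surface of genus $\mathsf{g}$. Choose a map $z:\Sigma\to\mathbb{P}^1$ of degree $r\geq\max(1,2\mathsf{g})$, and put $H=z^*\cO(1)$. Then $h^0(H)=r-\mathsf{g}+1$. For a general effective divisor $Z$ of this degree, $H(-Z)$ has no sections, and by Riemann-Roch it has no cohomology at all. Grothendieck's splitting theorem gives
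\[
 z_*\cO_\Sigma(-Z)\cong\cO(-2)^{\oplus r}\,.
\]
The multiplication in this sheaf has structure constants in $H^0(\cO(2))$, so it is a quadratic pencil. Over $\mathbb{C}(z)$ it becomes the function field of $\Sigma$. Hence nonisomorphic curves give inequivalent consistent systems.

For $\mathsf{g}>0$, no change of $(\dd,\bd)$ makes this pencil linear. Otherwise the product would vanish at some point of $\mathbb{P}^1$. Allowing a simple pole there would give a sheaf of algebras $\cO(-1)^{\oplus r}$, contained in $z_*\cO_\Sigma$ by integrality. Its quotient would be torsion, which forces $H^1(\cO_\Sigma)=0$.

An explicit pencil with two components is
\[
 e_1e_1=z\,e_1\,,\qquad e_1e_2=e_2e_1=z\,e_2\,,\qquad e_2e_2=b(z)\,e_1+c(z)\,e_2\,,
\]
with arbitrary quadratic polynomials $b,c$. It is associative because $e_1/z$ is a unit element. Its curve $w^2=c(z)w+z\,b(z)$ is elliptic for general $b,c$.
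\end{example}

\begin{remark}
Equation (\ref{A}) is a version of Ward's splitting construction \cite{Ward}, with a sheaf of algebras $V\otimes\cO(-2)$ in place of a matrix algebra. Related constructions are Lax equations on curves \cite{Kri}, holomorphic Chern-Simons theory on twistor space \cite{BS}, and homotopy transfer from Chern-Simons theory \cite{BSV}. In particular, Jarov \cite{Jarov} obtained four-dimensional integrable theories from elliptic and hyperelliptic covers of twistor space. In these approaches the spectral geometry is an input. Theorem~\ref{thm:class} derives it from consistency, in the spirit of the lattice classification in \cite{ABS}.
\end{remark}

\section{A binary Darboux transformation for all consistent systems}
\label{sec:bdt}
Let $B=\K[z]\oplus V[z]$ be the algebra obtained from $(V[z],\mu(z))$ by adjoining a unit. Let $\bO_B$ be the completion of $B\otimes\bO$. It is a bidifferential calculus in which the elements of $B$ are constants, and $\cL_{\geq0}$ is an ideal of it. We apply Section~\ref{sec:lax} to the calculus of $m\times m$ matrices over $\bO$.

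\begin{theorem}\label{thm:bdt}
Let $f_0$ be an $m\times m$ solution of $(S_\mu)$, and let $A=A_+$ be its connection. Let $\Gamma$ be an $n\times n$ matrix over $\bO^0$. Let $\theta,\eta,\Delta,\Omega$ be matrices of 0-forms and $\alpha,\beta,\gamma,\omega,\lambda,\kappa$ matrices of 1-forms over $\bO_B$, with $\Omega$ invertible and with the entries of $\theta,\alpha$ in $\cL_{\geq0}$. Put $P=z-\Delta$ and $Q=z-\Gamma$, and assume that
\begin{equation}
\begin{aligned}
 &D\theta=A\theta+\theta\lambda-\alpha P\,, && D\eta=-\eta A+\kappa\eta-Q\beta\,,\\
 &\Omega P-Q\Omega=\eta\theta\,, && DQ=[\kappa,Q]+Q\gamma\,,\\
 &D\Omega=\kappa\Omega+\Omega\lambda-\omega P-\gamma\Omega+\beta\theta\,.
\end{aligned}\label{gdata}
\end{equation}
Then
\begin{equation}
 f=\pi\big(\chi\,(1-f_0/z)\big)\,,\qquad \chi=1+\theta\,\Omega^{-1}Q^{-1}\eta\,, \label{new}
\end{equation}
also solves $(S_\mu)$. Here $Q^{-1}=\sum_{j\geq0}\Gamma^jz^{-j-1}$.
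\end{theorem}
\begin{proof}
Put $q=\theta\Omega^{-1}$ and $\rho=Q^{-1}\eta$, so that $\chi=1+q\rho\in1+\cL^0$. From (\ref{gdata}),
\begin{align*}
 Dq&=Aq-q(\kappa-\gamma)-q\beta q-(\alpha-q\omega)P\Omega^{-1}\,,\\
 D\rho&=(\kappa-\gamma)\rho-\rho A-\beta\,.
\end{align*}
The Sylvester equation gives $P\Omega^{-1}=\Omega^{-1}(Q+\eta q)$, hence $P\Omega^{-1}\rho=\Omega^{-1}\eta\chi$. It follows that
\[
 D\chi=A'\chi-\chi A\,,\qquad A'=A-q\beta-(\alpha-q\omega)\,\Omega^{-1}\eta\in\cL_{\geq0}\,.
\]
Let $(A,A_-)$ be the pair (\ref{A}) of $T_0=1-f_0/z$. Then $T=\chi T_0$ satisfies $DT=A'T-TA_-$. Since $A_-$ is unchanged, $C_-=0$. So $T$ is flat, and Proposition~\ref{prop:lax} applies.
\end{proof}

Equations (\ref{data}) imply (\ref{gdata}), with $\alpha=\dd\theta$, $\beta=\dd\eta$, $\gamma=\dd\Gamma$ and $\omega=\dd\Omega$. For $V=\K$, $\mu=1$ and data independent of $z$, the map $\pi$ just extracts minus the coefficient of $z^{-1}$. Then (\ref{new}) is the known formula $f=f_0-\theta\Omega^{-1}\eta$. For an arbitrary pencil and $f_0=0$, Darboux data in $\bO_B$ give
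\[
 f=\pi\Big(1+\sum_{j\geq0}\Phi_{0,j}\,z^{-j-1}\Big)\,.
\]

\begin{remark}
The function $\chi$ is a Darboux matrix in Sakhnovich's transfer matrix form \cite{Sak,Cie}, and the computation of $D\chi$ follows the usual pattern. What makes it applicable to all consistent systems is the $z$-dependent product, together with the projection $\pi$. If $D\psi=A\psi$ has a solution $\psi\in1+\cL^0_{\geq0}$, then data with vanishing seed yield data with seed $f_0$, via $(\theta,\alpha,\eta,\beta)\mapsto(\psi\theta,\psi\alpha,\eta\psi^{-1},\beta\psi^{-1})$.
\end{remark}

\begin{proposition}\label{prop:gen}
For every pencil there are Darboux data, with vanishing seed, for which (\ref{new}) is a generic solution of $(S_\mu)$.
\end{proposition}
\begin{proof}
Let $\bO$ be the algebra of power series in letters $t^a_{i,l}$ and $\dd t^a_{i,l}$, where $i=1,2$ and $l\geq0$. Give these letters the weight $l+2$, and filter by weight. Put
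\[
 t_{i,l}=\sum_ae_a\otimes t^a_{i,l}\,,\qquad \theta_i=\sum_{l\geq0}t_{i,l}\,z^l\in\cL_{\geq0}\,.
\]
Define $\bd$ by comparing coefficients in (\ref{test}), with $n=2$, $p_1=0$, $p_2=1$ and products taken in $\bO_B$.

A quadratic term in $\bd t_{i,l}$ involves indices $l',l''$ with $l'+l''\geq l-2$, so its weight is at least $l+2$. Hence $\bd$ preserves the filtration. The verification following (\ref{test}) used only associativity. It shows again that $\bO$ is a bidifferential calculus and that we have Darboux data with $\Omega=1$.

Now $\chi=1+\theta_1/z+\theta_2/(z-1)$. Modulo terms of weight at least three,
\[
 f=-t_{1,0}-t_{2,0}\,,\qquad \dd f=-\dd t_{1,0}-\dd t_{2,0}\,,\qquad \bd f=-\dd t_{2,0}\,.
\]
The components of these elements are free, by Lemma~\ref{lem:free}(a).
\end{proof}

Point transformations preserve genericity, and a system with a generic solution is consistent. Together with Theorem~\ref{thm:class}, this gives the following.

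\begin{corollary}\label{cor:iff}
For a system (\ref{sys}), the following are equivalent.
\begin{enumerate}
\item[(a)] It is consistent.
\item[(b)] It arises by a point transformation from $(S_\mu)$, for a quadratic pencil $\mu$.
\item[(c)] It has a generic solution that is obtained from a binary Darboux transformation (\ref{new}) and a point transformation.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:sdym}
Take the Yang-Mills calculus $\dd=\xi_1\partial_1+\xi_2\partial_2$, $\bd=\xi_1\partial_3+\xi_2\partial_4$, where $\xi_1,\xi_2$ are Grassmann generators, and adjoin $\epsilon$. Let $p\in\mathbb{C}$, let $e$ be a constant $m\times m$ matrix over $V$, and set $n=m$,
\begin{align*}
 &\Gamma=p\,,\qquad \Delta=p+\epsilon e\,,\qquad \eta=1\,,\qquad \theta=-\epsilon\,\Omega e\,,\\
 &\Omega=\sum_{k,l}M_{kl}\,(x_1+x_3\Delta)^k(x_2+x_4\Delta)^l\,.
\end{align*}
The sum is finite, and the $M_{kl}$ are constant complex matrices. Since $\bd\Omega=(\dd\Omega)\Delta$, these are Darboux data with $A=\lambda=\kappa=0$ wherever $\Omega|_{\epsilon=0}$ is invertible. So, for every pencil,
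\[
 f=\pi\Big(1-\frac{\epsilon\,\Omega\,e\,\Omega^{-1}}{z-p}\Big)
\]
solves the four-dimensional system $(S_\mu)$.
\end{example}

\begin{remark}[Convergence]\label{rem:conv}
Let $\K=\mathbb{C}$, and let $\dd,\bd$ act by vector fields on smooth matrix functions, as in Example~\ref{ex:sdym}. Replace $\cL$ by the smooth forms with values in the absolutely convergent Laurent series on a circle $|z|=R$ that encloses the spectrum of $\Gamma$. The product, multiplication by $z^{\pm1}$, and the projections in Lemma~\ref{lem:split} are bounded. For $T$ near $1$, part (a) of that lemma then holds by the Neumann series. Part (b) holds, with $h_\pm$ near $1$, by the inverse function theorem. Also $1-K_f$ is invertible for small $f$.

Steps 1 and 2 of the proof of Proposition~\ref{prop:lax}, and the proof of Theorem~\ref{thm:bdt}, use the filtration only for these facts and to invert elements near $1$. Hence $F_\mu$ converges for small $f$, and (\ref{new}) is a smooth solution wherever $f_0$ and $\chi-1$ are small.
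\end{remark}

\section{Closed equations within the infinite system}
\label{sec:closed}
We return to the algebra $\hat\fU$ of Section~\ref{sec:inf}. The elements
\[
 f_0=-\Phi_{0,0}\,,\qquad f_1=-\Phi_{0,-1}\,,\qquad f_2=-\Phi_{-1,-1}
\]
satisfy the closed equations found in \cite[Section 5]{DMH18},
\begin{equation}
\begin{aligned}
 &\dd\bd f_0=-\dd f_0\,\dd f_0\,,\qquad \dd\bd f_1=-\bd f_1\,(1+f_1)^{-1}\,\dd f_1\,,\\
 &\dd\bd f_2=-\bd f_2\,\bd f_2\,.
\end{aligned}\label{three}
\end{equation}
The fourth variable of \cite{DMH18} is a function of the second, since $1+\Phi_{-1,0}=(1+f_1)^{-1}$. We now show that there are no others, even if the form of the equation is left open.

\begin{theorem}\label{thm:closed}
Let $f\in\hat\fU^0$ be nonzero and have no constant term. Suppose that $S(f,\dd f,\bd f,\dd\bd f)=0$ for some nonzero noncommutative power series $S$. Then $f=h(f_k)$ for some $k\in\{0,1,2\}$ and some point transformation $h$. The equation $S=0$ is a consequence of the corresponding transformed equation (\ref{three}).
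\end{theorem}
\begin{proof}
Identify the word $y_{j_1}\cdots y_{j_n}$ with the Laurent monomial $z_1^{j_1}\cdots z_n^{j_n}$. Do the same for words in which prescribed positions carry a $\dd$. Let $\bd_0$ now denote the length-preserving part of $\bd$, so that $\bd_0y_j=\dd y_{j+1}$.

Let $G$ be a 0-form of length $n$. The parts of $\dd G$ and $\bd_0G$ with $\dd$ in the first position are $G$ and $z_1G$. For $n\geq2$, the part of $\dd\bd_0G$ with $\dd$ in the first two positions is
\begin{equation}
 (z_2-z_1)\,G\,. \label{diag}
\end{equation}

\textbf{1.} Suppose the lowest component $G$ of $f$ has length $n\geq2$. Then $G,\dd G,\bd_0G,\dd\bd_0G$ are linearly independent and have the same length. By Lemma~\ref{lem:free}(a), this contradicts $S=0$. So $f$ has a linear part $c(z)\neq0$.

\textbf{2.} The linear parts of $f,\dd f,\bd f$ are linearly independent. Hence these three elements can be completed, by a set $Y$ of linear 0-forms and 1-forms, to a new system of letters for $\hat\fU$. Write
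\[
 \dd\bd f=F(f,\dd f,\bd f)+R\,,
\]
where every word of $R$ contains a letter from $Y$. If $R\neq0$, then $f,\dd f,\bd f,R$ are free by Lemma~\ref{lem:free}(b). Then so are $f,\dd f,\bd f,\dd\bd f$, which again contradicts $S=0$. Thus $f$ is a generic solution of $\dd\bd f=F$. This equation is consistent, and it implies $S=0$.

\textbf{3.} Let $G$ be the quadratic part of $f$. By (\ref{y}) and (\ref{diag}), the part of length two of $\dd\bd f=F$ is
\[
 c(z_2)+(z_2-z_1)\,G(z_1,z_2)=\sum_{k,l=0}^1\beta_{kl}\,z_1^kz_2^l\,c(z_1)\,c(z_2)\,,
\]
where the $\beta_{kl}$ are the coefficients of the quadratic part of $F$. Setting $z_1=z_2=z$, we obtain
\[
 \mu(z)\,c(z)=-1\,,
\]
where $\mu$ is the symbol of $F$. So $\mu$ is a polynomial of degree at most two that is invertible in $\K[z,z^{-1}]$. After rescaling $f$, we have $\mu=z^k$ and $c=-z^{-k}$, with $k\in\{0,1,2\}$.

\textbf{4.} By (\ref{R2}), the linear part of $\Phi_{i,j}$ is $y_{i+j}$. So $f_k$ also has linear part $-z^{-k}$. It is a generic solution of its equation (\ref{three}), which is therefore consistent and has symbol $z^k$. By Theorem~\ref{thm:class}, there is a series $\tilde h(x)=x+\cdots$ such that $\tilde h(f)$ solves the same equation as $f_k$.

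Suppose $\tilde h(f)\neq f_k$, and let $G$ now be the lowest component of the difference. Its length is some $n\geq2$. The right hand sides of the two equations agree up to and including length $n$, so $\dd\bd_0G=0$. By (\ref{diag}), $G=0$, a contradiction. Hence $f=\tilde h^{-1}(f_k)$.
\end{proof}

In particular, $\Phi_{i,j}$ satisfies no equation of its own if $i+j\notin\{0,-1,-2\}$.

\section{Conclusions and further remarks}
\label{sec:concl}
The question raised in \cite{DMH18} thus has two answers. Among the variables $\Phi_{i,j}$, the known equations are all there are. If the Darboux data are allowed to take values in an algebra whose product depends on the spectral parameter, the transformation solves every consistent system (\ref{sys}), and these systems are classified by quadratic pencils.

The completeness statements concern equations with coefficients in $\K$ that hold in all calculi. A particular calculus may admit further identities. The point transformations in Theorem~\ref{thm:class} are formal, and we make no claim about their convergence. For a general pencil, the solutions (\ref{new}) are power series, which converge for small data in the setting of Remark~\ref{rem:conv}. We have not studied their global behaviour.

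Two extensions suggest themselves. Systems with first-order constraints, or with forms of higher degree as unknowns, may correspond to sheaves of algebras on $\mathbb{P}^1$ of other splitting types. It would also be of interest to carry the deformation by sources, described in \cite[Section 6]{DMH18}, over to the systems $(S_\mu)$.

\end{document}
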